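\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Gluing Beta-Skeletons Gives Unbounded Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rule for gluing two $\beta$-skeletons at a point gives a short proof of
Eppstein's theorem that their dilation can grow as a power of the number of
points. One induction covers every $\beta>0$, and the skeleton it produces is
always a path.
\end{abstract}

\section{Introduction}

The \emph{dilation} of a graph on points in the plane is the largest factor by
which the distance between two vertices along the edges exceeds their
straight-line distance. Dobkin et al.~\cite{DFS} bounded it by a constant for
Delaunay triangulations. One might expect the same of the $\beta$-skeletons of
Kirkpatrick and Radke~\cite{KR}, at least for small $\beta$, where they have
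many edges.

Eppstein~\cite{E} showed otherwise: for each $\beta>0$ there are $n$-point sets
whose $\beta$-skeletons have dilation $\Omega(n^c)$, with $c>0$ depending on
$\beta$. He assembles a curve from five smaller copies, proves that it stays in
a diamond, and rules out shortcuts by examining the relative positions of the
five smaller diamonds. Bose et al.~\cite{BDEK} showed that the worst case for
$\beta=1$ is $\Theta(\sqrt n)$, and improved the upper bound for $\beta<1$.
Wang et al.~\cite{W} gave another lower bound for $\beta<1$. As we recall that
paper, whose text we could not recheck, it uses the two-piece Koch curve in an
isosceles triangle, and rules out each shortcut by the vertex joining two pieces.

In this paper we prove Eppstein's theorem from one observation: when two point
sets lie in opposite narrow cones and share the apex, the skeleton of their
union is the union of their skeletons. Applied to the classical subdivision of
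a triangle that generates the Koch curve, this replaces both the diamond lemma
and the examination of pairs of pieces.

Our gain over Wang et al.\ is smaller. The curve, the blocking vertex, and the
resulting exponent should be credited to them, and for $\beta<1$ alone our proof
reorganizes theirs rather than substantially shortening it. The simplification
we claim is for the full theorem. The gluing rule decides which edges are
present as well as which are absent, so no separate argument is needed for
connectivity, for $\beta\ge1$, or for general $n$. We end with a short proof of
an upper bound of the same form, which the lower bound does not use.

\section{Beta-skeletons}

We use the definition by angles, as in~\cite{E}. Put
\[
\varphi=\begin{cases}\pi-\sin^{-1}\beta&\text{if }0<\beta\le1,\\
\sin^{-1}(1/\beta)&\text{if }\beta\ge1,\end{cases}
\qquad\qquad \alpha=\min(\varphi,\pi-\varphi).
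\]
Thus $0<\alpha\le\pi/2$. A point $z\ne a,b$ \emph{blocks} the pair $ab$ if
$\angle azb>\varphi$. The \emph{$\beta$-skeleton} $G(S)$ of a finite set $S$
joins those pairs of points of $S$ that no point of $S$ blocks. We write $|ab|$
for Euclidean distance.

\begin{lemma}\label{L:glue}
Let $C$ be a convex cone of vectors with opening angle less than $\alpha$. If
$A\subset r-C$ and $B\subset r+C$ are finite sets that both contain $r$, then
$G(A\cup B)$ consists of $G(A)$ and $G(B)$, which meet only at $r$.
\end{lemma}

\begin{proof}
The two cones meet only at $r$. Every vector from a point $a\in A$ to a point
$b\in B$ lies in $C$, as $b-a=(b-r)+(r-a)$. So any two nonzero vectors from $A$
to $B$ make an angle less than $\alpha$.

For $a,b\ne r$, the vectors $r-a$ and $b-r$ give
$\angle arb>\pi-\alpha\ge\varphi$. Hence $r$ blocks $ab$, and no edge is gained.
For $a,a'\in A$ and $b\ne r$, the vectors $b-a$ and $b-a'$ give
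$\angle aba'<\alpha\le\varphi$. Hence no edge of $G(A)$ is lost, nor by symmetry
is any edge of $G(B)$.
\end{proof}

\section{Triangles and dilation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
\coordinate (r) at (0,0);
\coordinate (s) at (-3.804,-1.236);
\coordinate (t) at (3.804,-1.236);
\coordinate (u) at (-1.701,-1.236);
\coordinate (v) at (1.701,-1.236);
\filldraw[fill=gray!25] (s)--(u)--(r)--cycle;
\filldraw[fill=gray!25] (t)--(v)--(r)--cycle;
\draw (u)--(v);
\draw[dashed] (216:2.9)--(36:1.5) (324:2.9)--(144:1.5);
\node[above=2pt] at (r) {$r$};
\node[left] at (s) {$s$};
\node[right] at (t) {$t$};
\node[below right] at (u) {$u$};
\node[below left] at (v) {$v$};
\node at (-2.3,0.1) {$r-C$};
\node at (2.3,0.1) {$r+C$};
\end{tikzpicture}
\caption{The children of a flat triangle lie in opposite cones.}
\label{F:cut}
\end{figure}

Fix an angle $\theta$ with $0<\theta<\alpha/4$. Call a closed triangle
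\emph{flat} if both angles at its base equal $\theta$. Draw a flat triangle with
its base $st$ running horizontally from left to right and its apex $r$ above.
Take $u$ and $v$ on the base with $\angle sru=\angle trv=\theta$
(Figure~\ref{F:cut}). The triangles $sur$ and $rvt$ are its \emph{children}.
They are pieces of the original triangle, and are themselves flat, with bases
$sr$ and $rt$ of total length
\[
|sr|+|rt|=|st|/\cos\theta .
\]
The sides of each child leave $r$ at angles $\theta$ and $2\theta$ below the
horizontal, to the left for one child and to the right for the other. So the
children lie in $r-C$ and $r+C$, where $C$ is the cone of vectors within
$2\theta$ of the rightward direction. Its opening angle is $4\theta<\alpha$.

\begin{lemma}\label{L:path}
Let $k\ge0$ and $n>2^k$ be integers. Every flat triangle with base $st$ contains
a set of $n$ points whose $\beta$-skeleton is a path from $s$ to $t$ of length
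at least $|st|/\cos^k\theta$.
\end{lemma}

\begin{proof}
For $k=0$, space the points evenly from $s$ to $t$; a pair is then blocked
exactly when another point lies between them. For $k>0$, apply induction to the
two children, with $2^{k-1}+1$ and $n-2^{k-1}$ points. This gives a path from
$s$ to $r$ and a path from $r$ to $t$. By Lemma~\ref{L:glue}, they have $n$
vertices in all, and the skeleton of these vertices is the concatenation of the
two paths. Its length is at least
$(|sr|+|rt|)/\cos^{k-1}\theta=|st|/\cos^k\theta$.
\end{proof}

\begin{theorem}\label{T:lb}
For every $\beta>0$ there is a $c>0$ such that, for every $n\ge2$, some set of
$n$ points has a connected $\beta$-skeleton with dilation at least $(n/2)^c$.
\end{theorem}

\begin{proof}
Let $c=-\log_2\cos\theta>0$, and apply Lemma~\ref{L:path} with
$2^k<n\le2^{k+1}$. The pair $s,t$ shows that the dilation is at least
$1/\cos^k\theta=2^{kc}\ge(n/2)^c$.
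\end{proof}

\section{Upper bounds}

Eppstein also proved that, for $\beta<\sqrt3/2$, the dilation is
$O(n^{-\log_2\cos\alpha})$. Bose et al.~\cite{BDEK} lowered the exponent to
$-\log_2\cos(\alpha/2)$ for all $\beta\le1$, and we recall the explicit form in
Theorem~\ref{T:ub} from~\cite{W}. Our proof needs neither Eppstein's pruned
trees of triangles nor his logarithmic spiral. It adapts a fact familiar in
wireless networking~\cite{LWW}: a path minimizing the sum of its squared edge
lengths lies in the $1$-skeleton.

Assume $0<\beta\le1$, so that $\varphi=\pi-\alpha$. Put
$q=\log_2(2+2\cos\alpha)$ and $p=2/q$. Both lie in $[1,2]$.

\begin{lemma}\label{L:power}
If $z$ blocks $ab$, then $|az|^p+|zb|^p<|ab|^p$.
\end{lemma}

\begin{proof}
By scaling and symmetry we may take $X=|az|^p=e^\tau$ and $Y=|zb|^p=e^{-\tau}$,
with $\tau\ge0$. The law of cosines gives $|ab|^2>X^q+Y^q+2\cos\alpha$, so it is
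enough to show that
\[
h(\tau)=(X+Y)^q-X^q-Y^q\le2\cos\alpha .
\]
Equality holds at $\tau=0$. With $w=X/(X+Y)\in[\frac12,1)$ we have
\[
h'(\tau)=q(X+Y)^q\,g(w),\qquad g(w)=2w-1-w^q+(1-w)^q .
\]
The function $g$ vanishes at $\frac12$ and $1$, and is convex between them,
since $g''(w)=q(q-1)\bigl((1-w)^{q-2}-w^{q-2}\bigr)\ge0$. Hence $g\le0$ there,
and $h$ is nonincreasing.
\end{proof}

\begin{theorem}\label{T:ub}
For $0<\beta\le1$, every $\beta$-skeleton on $n\ge2$ points has dilation at most
$(n-1)^\gamma$, where $\gamma=-\log_2\cos(\alpha/2)$.
\end{theorem}

\begin{proof}
Given two of the points, $s$ and $t$, choose a shortest path between them in the
complete graph with edge weights $|ab|^p$. It has at most $n-1$ edges and weight
at most $|st|^p$. None of its edges is blocked, for by Lemma~\ref{L:power} a
detour through the blocking point would give a lighter walk. So it lies in the
skeleton, and by H\"older's inequality its Euclidean length is at most
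$(n-1)^{1-1/p}|st|$. Finally, $1-1/p=1-q/2=\gamma$.
\end{proof}

For $0<\beta\le1$, the worst-case exponent therefore lies between
$-\log_2\cos(\alpha/4)$ and $-\log_2\cos(\alpha/2)$. Both are of order $\beta^2$
as $\beta$ tends to zero.

\end{document}
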